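\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\dist}{{\rm dist}}
\newcommand{\forb}{{\rm Forb}}
\newcommand{\ed}{{\rm ed}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{{\bf x}}
\newcommand{\one}{{\bf 1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The edit distance function of the random graph]{A short proof of the formula for the edit distance function of the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hh$ be the property of having no induced copy of a random graph $F\sim\GG(n_0,p_0)$. Martin conjectured that, a.a.s.\ as $n_0\to\infty$, the edit distance function of $\hh$ satisfies
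\[
\ed_\hh(p)=(1+o(1))\,\frac{2\log n_0}{n_0}\cdot\min\left\{\frac{p}{-\log(1-p_0)},\frac{1-p}{-\log p_0}\right\}.
\]
Martin and Riasanovsky proved this when $p_0\in[1-1/\varphi,1/\varphi]$, where $\varphi$ is the golden ratio, and for a restricted range of $p$ otherwise.

We give a short proof that covers every $p_0\in(0,1)$ and every $p\in[0,1]$. Apart from the standard description of $\ed_\hh$ by colored regularity graphs, it uses only elementary counting and one application of the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$. In the random graph $\GG(n,p)$ on $[n]$, each pair is an edge with probability $p$, independently of the others. An event holds \emph{a.a.s.} if its probability tends to $1$ as the order of the random graph grows.

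\subsection{Edit distance results and Martin's conjecture}

Two graphs $G,G'$ on the same $n$ vertices are at distance $\dist(G,G')=|E(G)\triangle E(G')|/\binom n2$. For a hereditary property $\hh$, let $\dist(G,\hh)$ be the least distance from $G$ to a member of $\hh$ on $V(G)$. The \emph{edit distance function} of $\hh$ is
\[
\ed_\hh(p):=\limsup_{n\to\infty}\ \max\left\{\dist(G,\hh): |V(G)|=n,\ |E(G)|=\left\lfloor p\tbinom n2\right\rfloor\right\}.
\]
Its study goes back to Alon and Stav~\cite{AS} and to Balogh and Martin~\cite{BM}; see the survey~\cite{Survey}.

Write $\forb(F)$ for the class of graphs with no induced copy of $F$. Martin~\cite{Sym} conjectured an asymptotic formula for $\ed_{\forb(F)}$ when $F\sim\GG(n_0,p_0)$. To state it, fix $p_0\in(0,1)$ and put
\[
a:=-\log(1-p_0),\qquad b:=-\log p_0,\qquad m(p):=\min\left\{\frac pa,\frac{1-p}{b}\right\}.
\]
The conjecture is that a.a.s.
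\begin{equation}\label{eq:conj}
\ed_{\forb(F)}(p)=(1+o(1))\,\frac{2\log n_0}{n_0}\,m(p)
\end{equation}
for all $p\in[0,1]$. The case $p_0=1/2$ is due to Alon and Stav (see \cite[Proposition~3]{MR}). The strongest earlier result that we know of is the following, in which $\varphi=(1+\sqrt5)/2$.

\begin{thm}[Martin--Riasanovsky~\cite{MR}]\label{thm:MR}
Fix $p_0\in(0,1)$ and let $F\sim\GG(n_0,p_0)$. Then a.a.s.\ \eqref{eq:conj} holds uniformly for $p\in I$, where $I=[0,1]$ if $1-\varphi^{-1}\le p_0\le\varphi^{-1}$, $I=[1/3,1]$ if $p_0<1-\varphi^{-1}$, and $I=[0,2/3]$ if $p_0>\varphi^{-1}$.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:MR}. The argument does not distinguish between values of $p_0$ or of $p$, so it proves the whole conjecture. It also gives the order of the error term.

\begin{thm}\label{thm:main}
Fix $p_0\in(0,1)$, let $F\sim\GG(n_0,p_0)$, and let $\hh=\forb(F)$. Then a.a.s., for all $p\in[0,1]$ simultaneously,
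\[
\frac{2\log n_0-21\log\log n_0}{n_0}\,m(p)\ \le\ \ed_\hh(p)\ \le\ \frac{2\log n_0-\log\log n_0}{n_0}\,m(p).
\]
\end{thm}

The upper bound is a routine first moment calculation. For the lower bound, one must embed $F$ into every colored regularity graph (CRG) whose $g$-function is small. In~\cite{MR} this is done by using the structure of $p$-core CRGs and an eigenvalue bound to pass to a sub-CRG with bounded components. The components are then handled by the theorem of Bollob\'as and Thomason~\cite{BT} on generalized chromatic numbers.

We use none of these tools. We replace the CRG by a sparse pattern of prescribed edges and non-edges, and show that $F$ nearly fits a given pattern with probability so close to $1$ that a union bound over all patterns applies. The only result quoted in the proof is Theorem~\ref{thm:BM} below, which is also the starting point of~\cite{MR}.

Several of the ideas have precedents. Lemma~\ref{lem:planting} adapts the planting argument behind the spread lemma~\cite{ALWZ,FKNP}, in the truncated second moment form of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. What we add is to plant many independent copies at once, which makes the failure probability small enough. Measuring an overlap by its number of vertices minus its number of components, as in Lemma~\ref{lem:overlap}, follows Riordan~\cite{Riordan}; see also~\cite{KNP}. Lemma~\ref{lem:pattern} is a symmetrization argument of the kind used in~\cite{Sidorenko,Sym}. The plan of combining a very small failure probability with a union bound is that of Bollob\'as~\cite{Bollobas}, and it is common in work on universality, such as~\cite{CFNS,Containers}.

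\subsection{An equivalent parameter}

For $p\in(0,1)$, let
\[
c_\hh(p):=\lim_{n\to\infty}-\tbinom n2^{-1}\log_2\PP[\GG(n,p)\in\hh].
\]
Thomason~\cite{Thomason} observed that, for every hereditary property $\hh$ with members of all orders,
\[
c_\hh(p)=-\log_2(p(1-p))\cdot\ed_\hh\left(\frac{\log(1-p)}{\log(p(1-p))}\right).
\]
Substituting Theorem~\ref{thm:main} removes the restrictions from the corresponding corollary in~\cite{MR}.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, a.a.s., for all $p\in(0,1)$,
\[
c_\hh(p)=(1+o(1))\,\frac{2\log_2n_0}{n_0}\cdot\min\left\{\frac{\log(1-p)}{\log(1-p_0)},\frac{\log p}{\log p_0}\right\}.
\]
\end{cor}

Section~\ref{sec:CRG} recalls CRGs and converts them into patterns. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion} contains some remarks, and Section~\ref{sec:questions} poses two questions.

\section{Colored regularity graphs}\label{sec:CRG}

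From now on we write $n$ for $n_0$, so that $F\sim\GG(n,p_0)$, and we put $c:=\max\{a,b\}$. Implied constants depend only on $p_0$, and $n$ is large in terms of $p_0$.

\subsection{Background}

A \emph{colored regularity graph} $K$ is a complete graph in which each vertex is white or black and each edge is white, black or gray. By the color of a pair $(u,v)\in V(K)^2$ we mean the color of the edge $uv$ if $u\ne v$, and the color of the vertex $u$ if $u=v$. A graph $G$ \emph{embeds} into $K$, written $G\mapsto K$, if some map $V(G)\to V(K)$ sends no edge to a white pair and no non-edge to a black pair.

Let $M_K(p)$ be the matrix indexed by $V(K)$ with entry $p$ at white pairs, $1-p$ at black pairs and $0$ at gray pairs. Let $g_K(p)$ be the minimum of $\langle\x,M_K(p)\x\rangle$ over all probability vectors $\x$ on $V(K)$.

\begin{thm}[Balogh--Martin {\cite[Theorem~11]{BM}}]\label{thm:BM}
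For every graph $G$ with at least two vertices and every $p\in(0,1)$,
\[
\ed_{\forb(G)}(p)=\inf\{g_K(p): K\text{ is a CRG and }G\not\mapsto K\}.
\]
\end{thm}

\subsection{From CRGs to patterns}

\begin{defn}
A \textbf{pattern} is a graph $T$ whose edges are colored white or black. White edges have \textbf{weight} $a$ and black edges have weight $b$. We write $w(T)$ for the total weight. The \textbf{weighted degree} of a vertex is the total weight of the edges containing it.

A graph $G$ on $V(T)$ \textbf{obeys} $T$ if it contains every black edge of $T$ and no white edge of $T$. A graph $G$ \textbf{fits} $T$ if some injection $V(G)\to V(T)$ sends no edge of $G$ to a white edge and no non-edge of $G$ to a black edge.
\end{defn}

The weights are chosen so that every pattern $T$ on $[n]$ satisfies
\begin{equation}\label{eq:obey}
\PP[F\text{ obeys }T]=e^{-w(T)}.
\end{equation}

\begin{lem}\label{lem:pattern}
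Let $K$ be a CRG, let $p\in(0,1)$ and let $N\geq2$. There is a pattern $T$ on $[N]$, with all weighted degrees at most $Ng_K(p)/m(p)+c$, such that every graph that fits $T$ embeds into $K$.
\end{lem}

\begin{proof}
Let $Q$ be the matrix with entry $a$ at the white pairs of $K$, $b$ at the black pairs and $0$ at the gray pairs. Entrywise, $m(p)\,Q\le M_K(p)$.

Choose $v_1,\dots,v_N\in V(K)$, with repetitions allowed, to minimize $\sum_{i<j}Q(v_i,v_j)$. Define $T$ by giving $ij$ the color of $(v_i,v_j)$, and omitting $ij$ if that color is gray. If a graph fits $T$, then composing its injection with $i\mapsto v_i$ embeds it into $K$.

The minimized sum is $w(T)$. Had we sampled the $v_i$ independently from a vector $\x$ attaining $g_K(p)$, the expected sum would be $\binom N2\langle\x,Q\x\rangle\le\binom N2g_K(p)/m(p)$. Hence some vertex $j$ has weighted degree $d_j\le Ng_K(p)/m(p)$. For $i\ne j$, replacing $v_i$ by $v_j$ changes the sum by
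\[
d_j-Q(v_i,v_j)+Q(v_j,v_j)-d_i .
\]
This is nonnegative by minimality, so $d_i\le d_j+c$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We fix the parameters
\begin{gather*}
W:=2\log n-20\log\log n,\qquad \Delta:=\left\lceil\frac{W}{\min\{a,b\}}\right\rceil,\\
r:=\left\lceil\frac{n}{\log^2n}\right\rceil,\qquad k:=\lceil\log^5n\rceil,\qquad N:=n+r(\Delta+1).
\end{gather*}
Call a pattern \emph{light} if all its weighted degrees are at most $W$. A light pattern has maximum degree at most $\Delta=O(\log n)$. Note also that $N=n+O(n/\log n)$. The lower bound in Theorem~\ref{thm:main} will follow from the next statement.

\begin{thm}\label{thm:universal}
A.a.s., $F$ fits every light pattern on $N$ vertices.
\end{thm}

Section~\ref{sub:overlap} bounds the overlap between a randomly placed pattern and a sparse graph. Section~\ref{sub:fit} uses this to prove Theorem~\ref{thm:universal}, and Section~\ref{sub:final} deduces Theorem~\ref{thm:main}.

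\subsection{Overlaps of a random copy}\label{sub:overlap}

A \emph{random copy} of a pattern $T$ on $[n]$ is its image under a uniformly random permutation of $[n]$. For a pattern $H$, let $\rho(H)$ be its number of vertices minus its number of components. This is the number of edges in a largest forest in $H$.

\begin{lem}\label{lem:overlap}
Let $T$ be a light pattern on $[n]$, and let $U$ be a graph on $[n]$ with maximum degree at most $D:=2k\Delta$. Let $H$ be the pattern formed by those edges of a random copy of $T$ that lie in $U$. Then
\[
\Exp\left[e^{w(H)}\one\{\rho(H)\ge r\}\right]\le e^{-r}.
\]
\end{lem}

\begin{proof}
Consider a component of $H$ with $s+1$ vertices. Bounding one of its weighted degrees by $cs$ and the other $s$ by $W$ shows that its weight is at most $s(W+c)/2$. Summing over the components,
\begin{equation}\label{eq:weight}
w(H)\le\rho(H)\,(W+c)/2 .
\end{equation}

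Next fix a forest in $T$ with $j$ edges and no isolated vertices. It has $t\le n/2$ trees. Choose a root in each tree and condition on the images of the roots. The other $j$ vertices then have
\[
(n-t)(n-t-1)\cdots(n-t-j+1)\ \ge\ \big((n-t)!\big)^{j/(n-t)}\ \ge\ \left(\frac{n}{2e}\right)^j
\]
equally likely placements. At most $D^j$ of them put the forest inside $U$, since each vertex must be sent to a $U$-neighbor of the image of its parent.

There are at most $\binom{n\Delta}{j}\le(en\Delta/j)^j$ such forests in $T$, and if $\rho(H)=j$ then one of them lands inside $U$. Therefore
\begin{equation}\label{eq:rank}
\PP[\rho(H)=j]\le\left(\frac{en\Delta}{j}\right)^j\left(\frac{2eD}{n}\right)^j=\left(\frac{2e^2\Delta D}{j}\right)^j .
\end{equation}
By \eqref{eq:weight} and \eqref{eq:rank}, the expectation in the lemma is at most $\sum_{j\ge r}\theta^j$, where
\[
\theta:=e^{(W+c)/2}\cdot\frac{2e^2\Delta D}{r}=O\left(\frac{n}{\log^{10}n}\cdot\log^7n\cdot\frac{\log^2n}{n}\right)=o(1).
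\]
For large $n$ we have $\theta\le e^{-2}$, so the sum is at most $2e^{-2r}\le e^{-r}$.
\end{proof}

\subsection{Fitting a random graph}\label{sub:fit}

Say that a graph \emph{nearly fits} $T$ if it fits $T$ after the deletion of fewer than $r$ of its vertices.

\begin{lem}\label{lem:planting}
Let $T$ be a light pattern on $[n]$. The probability that $F$ does not nearly fit $T$ is at most $e^{-kr/2}$.
\end{lem}

\begin{proof}
Let $\bb$ be the set of graphs on $[n]$ that do not nearly fit $T$. For a pattern $A$ on $[n]$, let $\bb_A$ be the set of graphs that obey $A$ and coincide with some member of $\bb$ on all pairs outside $E(A)$. The second condition holds for every member of $\bb$, and for $F$ it is independent of the first. So \eqref{eq:obey} gives
\begin{equation}\label{eq:first}
e^{w(A)}\,\PP[F\in\bb_A]\ge\PP[F\in\bb].
\end{equation}

Now let $T_1,\dots,T_k$ be independent random copies of $T$. Let $A$ be their union, where an edge takes its color from the first $T_i$ containing it. Build $A'$ in the same way from further independent random copies $T'_1,\dots,T'_k$. All these copies are independent of $F$. Put
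\[
Z(F):=\Exp_A\left[e^{w(A)}\one\{F\in\bb_A\}\right].
\]
By \eqref{eq:first} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\begin{split}
\PP[F\in\bb]^2&\le\big(\Exp_F Z(F)\big)^2\le\Exp_F\left[Z(F)^2\right]\\
&=\Exp_{A,A'}\left[e^{w(A)+w(A')}\,\PP_F[F\in\bb_A\cap\bb_{A'}]\right].
\end{split}
\end{equation}

Let $U_i$ be the uncolored graph $A\cup T'_1\cup\dots\cup T'_{i-1}$. Split $T'_i$ into the pattern $H_i$ of its edges inside $U_i$ and the pattern $L_i$ of its edges outside $U_i$. We claim that, for every outcome of the $2k$ copies,
\begin{equation}\label{eq:claim}
e^{w(A)+w(A')}\,\PP_F[F\in\bb_A\cap\bb_{A'}]\le\prod_{i=1}^ke^{w(H_i)}\one\{\rho(H_i)\ge r\}.
\end{equation}
We may assume that some graph $G$ lies in $\bb_A\cap\bb_{A'}$, as otherwise the left side is zero. Observe that $A,L_1,\dots,L_k$ are edge-disjoint, and that each $L_i$ is contained in $A'$ with the same colors.

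First we show that the indicators equal $1$. Take $G_0\in\bb$ that coincides with $G$ outside $E(A)$. Since $G$ obeys $L_i$, and $L_i$ is edge-disjoint from $A$, the graph $G_0$ also obeys $L_i$. Delete from $G_0$ all but one vertex of each component of $H_i$. This removes $\rho(H_i)$ vertices, including an end of every edge of $H_i$. What remains fits $T'_i$, and hence fits $T$. As $G_0\in\bb$, it follows that $\rho(H_i)\ge r$.

Second, every member of $\bb_A\cap\bb_{A'}$ obeys each of $A,L_1,\dots,L_k$. By \eqref{eq:obey}, the probability in \eqref{eq:claim} is at most $\exp(-w(A)-\sum_iw(L_i))$. Since $w(A')\le\sum_iw(T_i')=\sum_i(w(L_i)+w(H_i))$, this proves \eqref{eq:claim}.

Finally, condition on $A,T'_1,\dots,T'_{i-1}$. This determines $H_1,\dots,H_{i-1}$ and the graph $U_i$, which has maximum degree at most $2k\Delta$, while $T'_i$ remains a random copy of $T$. By Lemma~\ref{lem:overlap}, the $i$th factor in \eqref{eq:claim} has conditional expectation at most $e^{-r}$. Applying this for $i=k,k-1,\dots,1$ in \eqref{eq:CS} gives $\PP[F\in\bb]^2\le e^{-kr}$.
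\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
A light pattern on $[n]$ is determined by listing, for each vertex, at most $\Delta$ neighbors and the colors of the corresponding edges. So there are at most $(2n+1)^{n\Delta}=e^{O(n\log^2n)}$ of them. Since $kr\ge n\log^3n$, Lemma~\ref{lem:planting} and the union bound show that a.a.s.\ $F$ nearly fits all of them. Suppose that it does.

Let $T$ be a light pattern on $N=n+r(\Delta+1)$ vertices. Repeat the following step $r$ times: pick a remaining vertex, then discard it together with its neighbors. Let $R$ be the set of picked vertices. At least $n$ vertices remain, and we let $T_0$ be the light pattern induced on $n$ of them. No edge of $T$ lies within $R$ or joins $R$ to $V(T_0)$.

There is a set $S$ of fewer than $r$ vertices such that $F-S$ fits $T_0$. Sending $S$ injectively into $R$ shows that $F$ fits $T$.
\end{proof}

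\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:final}

A.a.s.\ $F$ has both an edge and a non-edge. Then $\hh$ contains all complete and all edgeless graphs, so $\ed_\hh(0)=\ed_\hh(1)=0$, as required. It remains to treat $p\in(0,1)$. None of the events below depends on $p$.

For the lower bound, suppose that $F$ satisfies the conclusion of Theorem~\ref{thm:universal}, and let $K$ be any CRG with $F\not\mapsto K$. Then $F$ does not fit the pattern supplied by Lemma~\ref{lem:pattern}, so that pattern is not light. Thus $Ng_K(p)/m(p)+c>W$, and
\[
\frac{g_K(p)}{m(p)}>\frac{W-c}{N}=\frac{W-O(1)}{n}\ge\frac{2\log n-21\log\log n}{n}.
\]
Theorem~\ref{thm:BM} now gives the lower bound.

For the upper bound, let $t:=\lfloor(2\log n-\log\log n)/a\rfloor$. The expected number of independent sets of size $t$ in $F$ is
\[
\binom nte^{-a\binom t2}\le\left(\frac{en}{t}\,e^{-a(t-1)/2}\right)^t\le\left(\frac{e^{a+1}\sqrt{\log n}}{t}\right)^t=o(1),
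\]
so a.a.s.\ there is none. Put $s:=\lceil n/t\rceil$. Since $s(t-1)<n$ for large $n$, the graph $F$ is then not $s$-colorable. In other words, it does not embed into the CRG $K$ with $s$ white vertices and all edges gray. Taking $\x$ uniform and applying Theorem~\ref{thm:BM},
\[
\ed_\hh(p)\le g_K(p)\le\frac ps\le\frac{2\log n-\log\log n}{n}\cdot\frac pa .
\]
The same argument with cliques and black vertices gives this bound with $(1-p)/b$ in place of $p/a$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:MR}. \qed

\section{Discussion}\label{sec:discussion}

\subsection{The golden ratio}

The two lines defining $m(p)$ cross at $p^*=a/(a+b)$. The reduction to bounded components in~\cite{MR} is proved for $p\in(1/3,2/3)$, and $p^*$ lies in this interval exactly when $1-\varphi^{-1}<p_0<\varphi^{-1}$. This is the source of the restriction in Theorem~\ref{thm:MR}. Lemma~\ref{lem:overlap} depends only on the weighted degrees of a pattern, so the components of a CRG play no role here.

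\subsection{The chromatic number}

Apply Theorem~\ref{thm:universal} to a disjoint union of white cliques of order $\lfloor W/a\rfloor$, one of which may be smaller. Together with the bound on independent sets in Section~\ref{sub:final}, this shows that a.a.s.\ $\chi(F)=(1+o(1))\,an/(2\log n)$. Thus Bollob\'as' theorem~\cite{Bollobas}, which is an input to~\cite{MR}, is a consequence of the present argument.

\section{Questions}\label{sec:questions}

We have not optimized the constants $21$ and $1$ in Theorem~\ref{thm:main}.

\begin{quest}
Is it true that a.a.s., for all $p\in[0,1]$,
\[
\ed_\hh(p)=\frac{2\log n_0-(2+o(1))\log\log n_0}{n_0}\,m(p)\,?
\]
\end{quest}

The proof also treats $a$ and $b$ as constants.

\begin{quest}
What is the asymptotic form of $\ed_\hh$ when $p_0\to0$ as $n_0\to\infty$?
\end{quest}

\end{document}
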